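\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Discrete connection Laplacians in all degrees]{Sharp Spectral Convergence of Discrete Connection Laplacians in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50; Secondary 65N25, 65N30}


\begin{abstract}
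Zahariev attached combinatorial Laplacians to a Hermitian bundle with
connection over a triangulated compact Riemannian manifold, and showed
that in degree zero their eigenvalues converge to first order in the
mesh $h$. We prove convergence on forms of every degree, for arbitrary
curvature. The error at an eigenvalue $\lambda$ is at most
$C(h^{2}(1+\lambda)^{2}+\rho(1+\lambda)^{1/2})$, where $\rho\leq h$ is
the distance from the reference points of the scheme to the
barycenters. Neither term can be improved. The estimate extends to
spectral distribution functions on all normal coverings.
\end{abstract}

\maketitle

\section{Introduction}

A triangulation $K$ of a compact Riemannian manifold $M$ determines,
through Whitney forms, an inner product on cochains and hence a
combinatorial Laplacian. Dodziuk \cite{D} and Dodziuk and Patodi
\cite{DP} showed that its eigenvalues approach those of the Hodge
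Laplacian as the mesh $h$ tends to zero, and M\"uller \cite{Mu} used
the version for flat bundles in his work on analytic torsion. The rate
$O(h|\log h|)$ of \cite{DP} was improved to $O(h^{2})$ by Arnold, Falk
and Winther \cite{AFW} within finite element exterior calculus.

Those arguments use the identity $d^{2}=0$. It fails for the covariant
differential $\nabla$ of a curved connection on a Hermitian bundle
$E$. Zahariev \cite{Z} introduced two discretizations of
$\triangle=\nabla^{*}\nabla+\nabla\nabla^{*}$ in this situation. One is
for trivial bundles and twists the coboundary by a cup product. The
other is for arbitrary bundles. It discretizes an embedding of $E$ into
a trivial bundle, and it involves a reference point in each simplex.
For both he proved that $\lambda_{j}^{K}=\lambda_{j}+O(h)$ for each
$j$, in degree zero \cite[Theorems 3.5 and 4.4]{Z}. He also expected the
spectral distribution functions to converge on noncompact universal
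coverings, as they do in the untwisted case \cite{CCMP}.

In this note we treat the same operators in all degrees and find the
sharp rate. Under the hypotheses of \cite{Z}, Theorem \ref{main} gives
\begin{equation}\label{intro}
|\lambda_{j}^{K}-\lambda_{j}|\leq
C\left(h^{2}(1+\lambda_{j})^{2}+\rho\,(1+\lambda_{j})^{1/2}\right)
\end{equation}
for every degree and every discrete eigenvalue, with $C$ independent of
$j$. Here $\rho\leq h$ is the largest distance from a reference point
to the barycenter of its simplex, and $\rho=0$ for the first scheme.
Thus the first scheme is of second order, and so is the second when
the reference points are the barycenters. Section \ref{sharp} shows
that both terms in (\ref{intro}) are attained. Theorem \ref{main} also
proves the expected convergence on coverings, with the same rate, and
norm resolvent convergence. It allows locally refined triangulations,
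and manifolds with boundary under absolute boundary conditions.

Two observations drive the proof. First, the difference between the
discrete and the smooth covariant differentials is essentially a sum
of interpolation errors. These are of order $h$ in $L^{2}$, but
Dupont's homotopy \cite{Du} shows that they are of order $h^{2}$ in a
weak sense. Second, the square of the discrete differential is bounded
uniformly in $h$, and this is an adequate substitute for $d^{2}=0$.

We mention some related work. Other discretizations in degree zero are
analyzed in \cite{Ma}, \cite{CH1}, \cite{CH2}, \cite{SW} and
\cite{BIKL}, and discrete calculi for bundle valued forms are
developed in \cite{CHu}, \cite{BHS} and \cite{BTGD}. Closest to us in
positive degree is the paper of Arnold and Li \cite{AL} on mixed
Galerkin methods for Hodge--Laplace equations with lower order terms;
see also \cite{BHLZ} for eigenvalues of advection--diffusion
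operators. In a Galerkin method the lower order terms enter through
exact $L^{2}$ pairings, so the errors caused by the cup product and by
the discretized embedding do not occur.

\section{Approximation by Whitney forms}

Throughout, $M$ is a compact Riemannian manifold of dimension $N$, with
smooth or empty boundary, and $X\to M$ is a normal covering with group
$\Gamma$. The main case is $X=M$. Bundles, triangulations and finite
atlases are chosen on $M$ and lifted to $X$ without change of notation.
Forms and cochains live on $X$. We write $\|\cdot\|$ for the $L^{2}$
norm, $\|\cdot\|_{S}$ for the $L^{2}$ norm over a set $S$, and
$\|\cdot\|_{k}$ for the norm of the Sobolev space $H^{k}$. The space
$H^{1}_{\nu}$ consists of the $H^{1}$ forms whose contraction with the
normal vector vanishes on $\partial X$.

Fix a smooth triangulation $K_{0}$ of $M$ and identify each of its
simplices with a regular Euclidean simplex of side one. Diameters,
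volumes, barycenters, mean values and partial derivatives refer to
these Euclidean structures. Let $K$ be a linear subdivision of $K_{0}$.
The letter $T$ denotes a closed $N$-simplex of $K$, $h_{T}$ is its
diameter, and $h=\max h_{T}$. We fix $\theta>0$ and always assume that
\begin{equation}\label{shape}
\vol T\geq\theta h_{T'}^{N}\quad\text{whenever }T\cap T'\neq\emptyset .
\end{equation}
This is weaker than the fullness condition of \cite{DP} and \cite{Z},
\begin{equation}\label{full}
\vol T\geq\theta h^{N}\quad\text{for all }T .
\end{equation}
Constants, including those implicit in $O(\cdot)$ and $\asymp$, depend
only on $M$, $K_{0}$, $\theta$ and the fixed smooth data describing the
bundle and the connection. They never depend on $K$, the reference
points or the covering. We assume $h\leq h_{0}$, where $h_{0}\leq1$ is a
sufficiently small constant of this kind.

In this section forms take values in $\C^{n}$. A form is {\em piecewise
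smooth} if it is smooth on each $T$ and its pull-backs to common faces
agree. Its distributional differential can then be computed simplexwise.
For such a form put
\[
|\eta|_{k,T}=(\vol T)^{1/2}\max_{|\alpha|\leq k}\sup_{T}|\partial^{\alpha}\eta|,
\qquad |\eta|_{k}^{2}=\sum_{T}|\eta|_{k,T}^{2}.
\]
The de Rham and Whitney maps are given by $R\eta(\sigma)=\int_{\sigma}\eta$ and
\[
W[v_{0},\dots,v_{q}]=q!\sum_{k=0}^{q}(-1)^{k}\mu_{k}\,
d\mu_{0}\wedge\dots\wedge\widehat{d\mu_{k}}\wedge\dots\wedge d\mu_{q},
\]
where $\mu_{k}$ is the barycentric coordinate of $v_{k}$. If $d^{K}$ is
the coboundary, then $RW=1$, $dW=Wd^{K}$ and $Rd=d^{K}R$; see \cite{Wh}
or \cite{D}. Hence $\Pi=WR$ is a projection commuting with $d$. Forms in
the range of $W$ are {\em Whitney forms}, and $\cW$ is the space of the
square integrable ones.

The pull-back of a Whitney $q$-form $\beta=Wg$ to a $q$-simplex is
constant. On each $T$ the Whitney forms include the constant forms,
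$d\beta$ is constant, and $(q+1)(\beta(x)-\beta(y))$ is the contraction
of $d\beta$ with $x-y$. These facts and rescaling give
\begin{gather}
\|\beta\|_{T}\asymp|\beta|_{0,T}\asymp h_{T}^{N/2-q}\max_{\sigma\subset T}|g(\sigma)|,
\qquad \|d\beta\|_{T}\leq Ch_{T}^{-1}\|\beta\|_{T},\label{scale}\\
|\beta|_{1,T}+|d\beta|_{1,T}\leq C(\|\beta\|_{T}+\|d\beta\|_{T}),
\qquad |\Pi\eta|_{0,T}\leq C|\eta|_{0,T}.\label{affine}
\end{gather}
For smooth $f$ the rescaled Sobolev inequality on each $T$ gives
\begin{equation}\label{sob}
|f|_{1}\leq C\sum_{l=0}^{N}h^{l}\|f\|_{1+l}.
\end{equation}

\begin{lemma}\label{interp}
Let $\eta$ be piecewise smooth. There are piecewise smooth forms
$\xi,\zeta$ such that $\eta-\Pi\eta=d\xi+\zeta$ and
\[
|\eta-\Pi\eta|_{0,T}\leq Ch_{T}|\eta|_{1,T},\quad
|\xi|_{0,T}\leq Ch_{T}^{2}|\eta|_{1,T},\quad
|\zeta|_{0,T}\leq Ch_{T}^{2}|d\eta|_{1,T}.
\]
Consequently, if $|\eta|_{1}$ and $|d\eta|_{1}$ are finite, then for all
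$z\in H^{1}_{\nu}$
\begin{equation}\label{weak}
|\ip{\eta-\Pi\eta}{z}|\leq Ch^{2}\left(|\eta|_{1}\|z\|_{1}+|d\eta|_{1}\|z\|\right).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{affine}) after subtracting a
constant form from $\eta$ on $T$.

Order the vertices. Dupont \cite{Du} (see also \cite[Section 3]{G})
constructed an operator $s$ of degree $-1$ on the smooth forms on an
ordered simplex which commutes with restriction to faces and satisfies
$1-\Pi=ds+sd$. It is a finite sum of terms, each of which applies
several Poincar\'e cone operators centered at vertices and then
multiplies by a Whitney form. In particular $s$ is bounded in the
supremum norm on the standard simplex. So $s$ preserves piecewise
smoothness, and $|s\eta|_{0,T}\leq Ch_{T}|\eta|_{0,T}$ by rescaling. As
$(1-\Pi)^{2}=1-\Pi$, we can take $\xi=s(1-\Pi)\eta$ and
$\zeta=s(1-\Pi)d\eta$. Finally, (\ref{weak}) follows from
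$\ip{d\xi}{z}=\ip{\xi}{d^{*}z}$.
\end{proof}

For forms of low regularity we use the following theorem of
Christiansen and Winther \cite{CW}; see also \cite{L}. On a bounded
Lipschitz polyhedral domain in $\R^{N}$, for triangulations satisfying
(\ref{shape}), there are projections from the $L^{2}$ forms onto the
Whitney forms which commute with $d$ on its maximal domain and are
bounded in $L^{2}$ uniformly in the triangulation.

\begin{lemma}\label{rough}
For every $f\in H^{1}$ there is $\gamma\in\cW$ with
\[
\|f-\gamma\|\leq Ch\|f\|_{1},\qquad
\|df-d\gamma\|\leq C\left(h\|f\|_{1}+\dist(df,\cW)\right).
\]
Here and below distances are taken in $L^{2}$.
\end{lemma}

\begin{proof}
Mollifying at scale $h$ in charts, after reflection at the boundary, we
get a smooth $f_{h}$ with $\|f-f_{h}\|\leq Ch\|f\|_{1}$ and
$h^{l}\|f_{h}\|_{1+l}\leq C\|f\|_{1}$ for $l\leq N$. Lemma \ref{interp} and
(\ref{sob}), applied to $f_{h}$, yield $\dist(f,\cW)\leq Ch\|f\|_{1}$.

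For a vertex $a$ of the lift of $K_{0}$, let $S_{a}$ be its closed star
and $\chi_{a}$ its barycentric coordinate. The differential of the
triangulation at $a$ embeds $S_{a}$ simplexwise linearly in $\R^{N}$
\cite[Section 8]{Mun}. The image is a polyhedron which is star-shaped
with respect to a ball, hence Lipschitz, and only finitely many such
polyhedra occur. The quoted theorem therefore provides uniformly
bounded commuting projections $\pi_{a}$ onto the Whitney forms of
$K|_{S_{a}}$. Since they fix the restrictions of elements of $\cW$,
\[
\sum_{a}\|(1-\pi_{a})\omega\|_{S_{a}}^{2}\leq C\dist(\omega,\cW)^{2}
\qquad(\omega\in L^{2}).
\]
Let $\eta=\sum_{a}\chi_{a}\pi_{a}f$. Then
$f-\eta=\sum_{a}\chi_{a}(1-\pi_{a})f$ and
\[
df-d\eta=\sum_{a}\left(d\chi_{a}\wedge(1-\pi_{a})f+\chi_{a}(1-\pi_{a})df\right),
\]
so $\eta$ satisfies the two inequalities required of $\gamma$. Moreover
$\eta$ is piecewise smooth, and $|\eta|_{1}+|d\eta|_{1}\leq C\|f\|_{1}$ by
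(\ref{affine}). By Lemma \ref{interp}, applied to $\eta$ and $d\eta$,
we can take $\gamma=\Pi\eta$.
\end{proof}

\section{The trivial bundle case}\label{trivial}

Let $E=M\times\C^{n}$ and $\nabla=d+A\wedge$, where $A$ is a smooth
$1$-form with values in skew-Hermitian matrices. The first
discretization of \cite{Z}, stated there for $n=1$, is
\[
\nabla^{K}c=d^{K}c+RA\cup c,\qquad a\cup c=R(Wa\wedge Wc),
\]
and cochains carry the inner product induced by $W$. It is convenient
to transport everything to forms. We set $\cV=\cW$ and
$D=W\nabla^{K}R$, so that
\[
Dw=dw+\Pi(\Pi A\wedge w)\qquad(w\in\cV).
\]
We write $\|w\|_{\nabla}=\|w\|+\|\nabla w\|$. In this section $\rho=0$.
The parameter is displayed so that the estimates can be quoted in the
general case.

\begin{proposition}\label{constriv}
For all $w\in\cV$ and $z\in H^{1}_{\nu}$ we have
\begin{gather}
\|D^{2}w\|\leq C\|w\|,\label{curv}\\
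\|(\nabla-D)w\|\leq Ch\|w\|_{\nabla},\label{strongc}\\
|\ip{(\nabla-D)w}{z}|\leq Ch^{2}\|w\|_{\nabla}\|z\|_{1}+C\rho\|w\|\|z\|.\label{weakc}
\end{gather}
\end{proposition}

\begin{proof}
By (\ref{affine}), the forms $\Pi A$ and $d\Pi A=\Pi dA$ and their first
derivatives are uniformly bounded on every $T$. So (\ref{curv})
follows from
\[
D^{2}w=\Pi(\Pi dA\wedge w)+\Pi\left(\Pi A\wedge\Pi(\Pi A\wedge w)\right).
\]
Next, with $\eta=\Pi A\wedge w$,
\[
(\nabla-D)w=(\eta-\Pi\eta)+(A-\Pi A)\wedge w .
\]
By (\ref{affine}) we have $|\eta|_{1}+|d\eta|_{1}\leq C\|w\|_{\nabla}$, so
the first term satisfies both remaining bounds by Lemma \ref{interp}.
The same lemma gives $A-\Pi A=d\xi+\zeta$, where pointwise
$A-\Pi A=O(h)$ and $\xi,\zeta=O(h^{2})$. The second term thus has norm at
most $Ch\|w\|$. It equals $d(\xi w)-\xi\,dw+\zeta\wedge w$, and
integration by parts finishes the proof of (\ref{weakc}).
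\end{proof}

\section{The general bundle case}\label{general}

\subsection{The discretized embedding}
Let $E$ be any Hermitian bundle over $M$, of rank $m$, with Hermitian
connection $\nabla$. As in \cite{Z}, fix a finite open cover $\{U_{l}\}$
whose closures are subcomplexes of $K_{0}$, and the following smooth
data:
\begin{itemize}
\item unitary frames $t_{l}(x):\C^{m}\to E_{x}$ for $x\in\overline{U}_{l}$;
\item isometries $\iota_{l}(x):E_{x}\to\C^{n_{l}}$ for $x\in\overline{U}_{l}$,
with $\nabla=\iota_{l}^{*}\circ d\circ\iota_{l}$;
\item real functions $\psi_{l}$ supported in $U_{l}$, with $\sum_{l}\psi_{l}^{2}=1$.
\end{itemize}
Such data exist for sufficiently fine $K_{0}$ by the theorem of
Narasimhan and Ramanan \cite{NR}. The map
$\iota=\bigoplus_{l}\psi_{l}\iota_{l}$ embeds $E$ isometrically into
$M\times\C^{n}$, where $n=\sum n_{l}$, and
$\nabla=\iota^{*}\circ d\circ\iota$. Put $P=\iota\iota^{*}$,
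$P^{\perp}=1-P$ and $B=\iota^{*}dP$. For $\C^{n}$-valued forms $\eta$,
\begin{equation}\label{B}
\nabla(\iota^{*}\eta)=\iota^{*}d\eta+B\wedge\eta,\qquad BP=0,
\end{equation}
the second identity because $P(dP)P=0$.

Choose a reference point $p_{\sigma}$ in each simplex $\sigma$ of $K$,
let $b_{\sigma}$ be the barycenter, and put
\[
\rho=\max_{\sigma}|p_{\sigma}-b_{\sigma}|\leq h .
\]
The reference points are lifted to $X$. Let $C^{q}(K,E)$ be the space of
square summable oriented $q$-cochains with
$c(\sigma)\in E_{p_{\sigma}}$. Write $[f]_{\sigma}$ for the average of $f$
over the vertices of $\sigma$, and define
\[
I_{\sigma}=\bigoplus_{l}\,[\psi_{l}]_{\sigma}\,[\iota_{l}t_{l}]_{\sigma}\,
t_{l}(p_{\sigma})^{-1}:E_{p_{\sigma}}\to\C^{n}.
\]
If $\sigma\not\subset\overline{U}_{l}$, then $\psi_{l}$ vanishes on
$\sigma$ and the $l$-th component is zero. Families of maps indexed by
simplices act on cochains simplexwise; for instance
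$(Ic)(\sigma)=I_{\sigma}c(\sigma)$ and
$(I^{*}g)(\sigma)=I_{\sigma}^{*}g(\sigma)$. Cup product with the
$0$-cochain $Rf$ is multiplication by $[f]_{\sigma}$. Hence $I$ is the
operator $I^{K}$ of \cite[Section 4.2]{Z}, where the frames are implicit
in the matrix notation. The discrete differential and the twisted
Whitney map of \cite{Z} are
\[
\nabla^{K}=I^{*}d^{K}I,\qquad \widetilde{W}=\iota^{*}WI .
\]

\begin{lemma}\label{alg}
Let $G_{\sigma}=1-I_{\sigma}I_{\sigma}^{*}$. For $\sigma\subset T$ and $x\in T$,
\begin{align*}
I_{\sigma}^{*}I_{\sigma}-1&=O(h_{T}^{2}),&
P(x)G_{\sigma}P(x)&=O(h_{T}^{2}),\\
P^{\perp}(x)I_{\sigma}&=O(h_{T}),&
G_{\sigma}P(x)&=O(h_{T}),\\
P^{\perp}(b_{\sigma})I_{\sigma}&=O(h_{T}^{2}+\rho),&
G_{\sigma}-P^{\perp}(b_{\sigma})&=O(h_{T}^{2}+\rho).
\end{align*}
\end{lemma}

\begin{proof}
Since $[f]_{\sigma}=f(b_{\sigma})+O(h_{T}^{2})$, the map $I_{\sigma}$ differs
by $O(h_{T}^{2})$ from
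\[
\bigoplus_{l}\psi_{l}(b_{\sigma})\iota_{l}(b_{\sigma})t_{l}(b_{\sigma})t_{l}(p_{\sigma})^{-1}.
\]
This is an isometry, and it equals
$\iota(p_{\sigma})+O(|p_{\sigma}-b_{\sigma}|)$. As
$P^{\perp}(x)\iota(p_{\sigma})=O(|x-p_{\sigma}|)$, the left column
follows.

The map $Y=\iota(x)^{*}I_{\sigma}$ satisfies
$Y^{*}Y=I_{\sigma}^{*}I_{\sigma}-I_{\sigma}^{*}P^{\perp}(x)I_{\sigma}=1+O(h_{T}^{2})$.
It acts between spaces of equal dimension, so also
$YY^{*}=1+O(h_{T}^{2})$. This is the first estimate in the right column.
The other blocks of $G_{\sigma}-P^{\perp}(x)$ with respect to $P(x)$ and
$P^{\perp}(x)$ are $O(|P^{\perp}(x)I_{\sigma}|)$. This gives the second
estimate and, with $x=b_{\sigma}$, the third.
\end{proof}

\subsection{Comparison of the differentials}
Let $c\in C^{q}(K,E)$, $\beta=WIc$ and $w=\widetilde{W}c=\iota^{*}\beta$.
By (\ref{scale}) and Lemma \ref{alg},
$\|\beta\|_{T}\asymp h_{T}^{N/2-q}\max_{\sigma\subset T}|c(\sigma)|$.
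Applying $P^{\perp}(x)$ termwise to $\beta=\sum I_{\sigma}c(\sigma)W\sigma$
and to its differential, we get
\begin{equation}\label{normal}
\|P^{\perp}\beta\|_{T}\leq Ch_{T}\|\beta\|_{T},\qquad
\|P^{\perp}d\beta\|_{T}\leq C\|\beta\|_{T}.
\end{equation}
For small $h_{0}$, this and (\ref{B}) imply
\begin{equation}\label{equiv}
\|w\|_{T}\asymp\|\beta\|_{T}\asymp h_{T}^{N/2-q}\max_{\sigma\subset T}|c(\sigma)|,
\qquad \|\beta\|+\|d\beta\|\asymp\|w\|_{\nabla}.
\end{equation}
In particular $\widetilde{W}$ is injective and its range $\cV$ is closed
in $L^{2}$. Cochains are given the inner product induced by
$\widetilde{W}$, and we set $D=\widetilde{W}\nabla^{K}\widetilde{W}^{-1}$
on $\cV$.

\begin{proposition}\label{consgen}
The estimates {\rm(\ref{curv})}, {\rm(\ref{strongc})} and
{\rm(\ref{weakc})} hold for this operator $D$.
\end{proposition}

\begin{proof}
Since $(d^{K})^{2}=0$, we have $(\nabla^{K})^{2}=-I^{*}d^{K}Gd^{K}I$. Each
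nonzero matrix entry is a sum of two terms
$\pm I_{\tau'}^{*}G_{\tau}I_{\sigma}$ with
$\sigma\subset\tau\subset\tau'\subset T$. Inserting
$1=P(x)+P^{\perp}(x)$ on both sides of $G_{\tau}$, we see from Lemma
\ref{alg} that these terms are $O(h_{T}^{2})$. The degree rises by two,
so (\ref{equiv}) gives (\ref{curv}).

With $c,\beta,w$ as above let $g=d^{K}Ic$, so that $Wg=d\beta$ and
$Dw=\iota^{*}WII^{*}g$. By (\ref{B}),
\[
(\nabla-D)w=\iota^{*}WGg+B\wedge\beta .
\]
Let $\Theta_{\sigma}$ be the mean value of $P^{\perp}$ over $\sigma$. Then
$\Theta_{\sigma}=P^{\perp}(b_{\sigma})+O(h_{T}^{2})$. A Whitney form is
constant on the simplices whose dimension is its degree, and therefore
\[
W\Theta g=\Pi(P^{\perp}d\beta),\qquad \beta=\Pi(P\beta)+W\Theta Ic .
\]
Using $\iota^{*}P^{\perp}=0$ and $BP=0$, we arrive at the identity
\begin{equation}\label{identity}
(\nabla-D)w=-\iota^{*}(1-\Pi)(P^{\perp}d\beta)-B\wedge(1-\Pi)(P\beta)+e_{0},
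\end{equation}
where $e_{0}=\iota^{*}W(G-\Theta)g+B\wedge W\Theta Ic$.

For $\eta=P^{\perp}d\beta$ and for $\eta=P\beta$, (\ref{affine}) and
(\ref{equiv}) give $|\eta|_{1}+|d\eta|_{1}\leq C\|w\|_{\nabla}$. The
pointwise adjoints of $\iota^{*}$ and $B\wedge$ act boundedly on
$H^{1}_{\nu}$, since contractions anticommute. By Lemma \ref{interp},
the first two terms of (\ref{identity}) obey the bounds in
(\ref{strongc}) and (\ref{weakc}).

It remains to estimate $e_{0}$. Let $x\in T$ and $\sigma,\tau\subset T$.
Since $P^{\perp}(b_{\tau})P(x)=O(h_{T})$, we have
$P(x)\Theta_{\tau}P(x)=O(h_{T}^{2})$. Lemma \ref{alg} now shows that
$P(x)(G_{\tau}-\Theta_{\tau})P(x)=O(h_{T}^{2})$, that
$G_{\tau}-\Theta_{\tau}$ and $\Theta_{\sigma}I_{\sigma}$ are
$O(h_{T}^{2}+\rho)$, and that
$|P^{\perp}(x)g(\tau)|\leq Ch_{T}\max_{\sigma\subset T}|c(\sigma)|$.
Splitting $g(\tau)$ by $P(x)$ and $P^{\perp}(x)$, we obtain
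\[
|\iota(x)^{*}(G_{\tau}-\Theta_{\tau})g(\tau)|\leq
Ch_{T}^{2}|g(\tau)|+C(h_{T}^{2}+\rho)h_{T}\max_{\sigma\subset T}|c(\sigma)|.
\]
By (\ref{scale}) and (\ref{equiv}), it follows that
$\|e_{0}\|\leq Ch^{2}\|w\|_{\nabla}+C\rho\|w\|$. As $\rho\leq h$, this
proves (\ref{strongc}) and (\ref{weakc}).
\end{proof}

\subsection{Convergence of spectra}
From now on $(\cV,D)$ comes from either of the two constructions. Let
$D^{*}$ be the adjoint of $D$ in $\cV$, and $Q$ the orthogonal
projection of $L^{2}$ onto $\cV$. The operator
\[
\triangle^{K}=D^{*}D+DD^{*}
\]
is the discrete connection Laplacian of \cite{Z}, transported
isometrically from cochains to $\cV$. Let $\triangle$ be the selfadjoint
operator of the quadratic form $\|\nabla u\|^{2}+\|\nabla^{*}u\|^{2}$ on
$H^{1}_{\nu}$. If there is a boundary, this means absolute boundary
conditions.

Fix a degree $q$ and restrict both operators to it. Denote by
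$F(\lambda)$ and $F^{K}(\lambda)$ the von Neumann $\Gamma$-dimensions of
their spectral subspaces for $(-\infty,\lambda]$. When $X=M$ these
functions count the eigenvalues $\lambda_{1}\leq\lambda_{2}\leq\dots$ of
$\triangle$ and $\lambda_{1}^{K}\leq\lambda_{2}^{K}\leq\dots$ of
$\triangle^{K}$, repeated according to multiplicity. Put
\[
\delta(\lambda)=h^{2}(1+\lambda)^{2}+\rho\,(1+\lambda)^{1/2}.
\]

\begin{theorem}\label{main}
There are positive constants $h_{0},c_{0},C$ such that the following
statements hold for both discretizations, all $0\leq q\leq N$, and all
$K$ satisfying {\rm(\ref{shape})} with $h\leq h_{0}$.

i) Let $X=M$. If $h^{2}(1+\lambda_{j})\leq c_{0}$, then
$j\leq\dim C^{q}(K,E)$ and
\[
|\lambda_{j}^{K}-\lambda_{j}|\leq C\delta(\lambda_{j}).
\]
If $K$ satisfies {\rm(\ref{full})}, this inequality holds for every
$j\leq\dim C^{q}(K,E)$.

ii) On every normal covering $X$, if $\lambda\geq0$ and
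$h^{2}(1+\lambda)\leq c_{0}$, then
\[
F(\lambda)\leq F^{K}(\lambda+C\delta(\lambda)),\qquad
F^{K}(\lambda)\leq F(\lambda+C\delta(\lambda)).
\]
In particular $F^{K}\to F$ at every continuity point of $F$ as $h\to0$.

iii) On every normal covering $X$, in the operator norm of $L^{2}$,
\[
\|(1+\triangle^{K})^{-1}Q-(1+\triangle)^{-1}\|\leq Ch .
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}

We treat the two constructions together. For that of Section
\ref{trivial} we put $\iota=I=P=1$, $G=0$, $\widetilde{W}=W$ and $B=A$.
Then (\ref{normal}), (\ref{equiv}) and the first identity in (\ref{B})
remain true.

We use the following standard elliptic theory; cf.\
\cite[Chapter 5]{T}. Give $\nabla$ its maximal domain and let
$\nabla^{*}$ be its Hilbert space adjoint. Then
$\Dom\nabla\cap\Dom\nabla^{*}=H^{1}_{\nu}$, the domain of $\triangle$
consists of the $u\in H^{2}$ with $u,\nabla u\in H^{1}_{\nu}$, and
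\begin{equation}\label{elliptic}
\|u\|_{1}\asymp\|u\|+\|\nabla u\|+\|\nabla^{*}u\|,\qquad
\|u\|_{k}\leq C_{k}\|(1+\triangle)^{k/2}u\|
\end{equation}
on the respective domains. These inequalities come from local
estimates, so the constants do not depend on the covering. The
curvature $\nabla^{2}$ is bounded. Hence $\nabla$ and $\nabla^{*}$ each
preserve their own domain, and $(\nabla^{*})^{2}$ is bounded.

On $\cV$ put $\|w\|_{1,K}^{2}=\|w\|^{2}+\|Dw\|^{2}+\|D^{*}w\|^{2}$. For
small $h_{0}$, (\ref{strongc}) gives $\|w\|_{\nabla}\leq C\|w\|_{1,K}$. We
also have
\[
\|D^{*}Dw\|^{2}+\|DD^{*}w\|^{2}=\|\triangle^{K}w\|^{2}
-2\operatorname{Re}\ip{Dw}{D^{2}D^{*}w},
\]
so (\ref{curv}) and its adjoint imply
\begin{equation}\label{disc2}
\|w\|_{1,K}+\|Dw\|_{1,K}+\|D^{*}w\|_{1,K}\leq C\|(1+\triangle^{K})w\|.
\end{equation}
Finally, define
\[
\cA(w,v)=\ip{Dw}{v}-\ip{w}{\nabla^{*}v},\qquad
\cB(w,v)=\ip{D^{*}w}{v}-\ip{w}{\nabla v},
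\]
for $w\in\cV$, with $v\in H^{1}_{\nu}$ in the first case and $v\in H^{1}$
in the second. Then $\cA(w,v)=\ip{(D-\nabla)w}{v}$, and for every
$v^{K}\in\cV$
\begin{equation}\label{Bsplit}
\cB(w,v)=\ip{D^{*}w}{v-v^{K}}-\ip{w}{\nabla(v-v^{K})}-\ip{w}{(\nabla-D)v^{K}}.
\end{equation}
For $u\in\Dom\triangle$,
\begin{multline}\label{four}
\ip{\triangle^{K}w}{u}-\ip{w}{\triangle u}\\
=\cB(Dw,u)+\cA(w,\nabla u)+\cA(D^{*}w,u)+\cB(w,\nabla^{*}u).
\end{multline}

\subsection{First order estimates}
We begin by constructing the approximants $v^{K}$ to be used in
(\ref{Bsplit}).

\begin{lemma}\label{approx}
Let $v\in H^{1}$ be an $E$-valued form.

i) Let $\gamma\in\cW$, $\epsilon=\iota v-\gamma$ and
$v^{K}=\widetilde{W}I^{*}R\gamma$. Then
\[
v-v^{K}=\iota^{*}\epsilon+r,\qquad
\nabla(v-v^{K})=\iota^{*}d\epsilon+B\wedge\epsilon+\nabla r,
\]
where $h^{-1}\|r\|+\|\nabla r\|\leq C(\|\epsilon\|+h\|v\|)$.

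ii) There is $v^{K}\in\cV$ with
\[
\|v-v^{K}\|\leq Ch\|v\|_{1},\qquad
\|\nabla(v-v^{K})\|\leq C\left(h\|v\|_{1}+\dist(\nabla v,\cV)\right).
\]
\end{lemma}

\begin{proof}
i) Let $g=R\gamma$. The identities hold with
$r=\sum_{\sigma}\iota^{*}G_{\sigma}g(\sigma)W\sigma$, which vanishes for the
first construction. For the second, fix $T$ and put
\[
m_{T}=\max_{\sigma\subset T}\left(|P^{\perp}(b_{T})g(\sigma)|+h_{T}|g(\sigma)|\right).
\]
For $x\in T$ and $\sigma\subset T$ we have
$|P^{\perp}(x)g(\sigma)|\leq Cm_{T}$. Splitting $g(\sigma)$ by $P(x)$ and
$P^{\perp}(x)$, we get from Lemma \ref{alg} that
$|G_{\sigma}g(\sigma)|\leq Cm_{T}$ and
$|\iota(x)^{*}G_{\sigma}g(\sigma)|\leq Ch_{T}m_{T}$. If $v$ has degree
$k$, then (\ref{B}) and (\ref{scale}) give
\[
h_{T}^{-1}\|r\|_{T}+\|\nabla r\|_{T}\leq Ch_{T}^{N/2-k}m_{T}
\leq C\left(\|P^{\perp}(b_{T})\gamma\|_{T}+h_{T}\|\gamma\|_{T}\right).
\]
Now use $P^{\perp}(b_{T})=P^{\perp}(x)+O(h_{T})$ and
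$P^{\perp}\gamma=-P^{\perp}\epsilon$, and sum the squares over $T$.

ii) Apply i) to the form $\gamma$ which Lemma \ref{rough} provides for
$f=\iota v$. We only need to check that
$\dist(d(\iota v),\cW)\leq\dist(\nabla v,\cV)+Ch\|v\|_{1}$. The difference
$d(\iota v)-\iota\nabla v$ is of order zero in $v$, so it lies within
$Ch\|v\|_{1}$ of $\cW$. Also $\iota Q\nabla v$ lies within
$Ch\|\nabla v\|$ of $\cW$, by (\ref{normal}) and (\ref{equiv}).
\end{proof}

The next proposition says that the discrete and the smooth form domains
approximate each other. Its first part adapts to the curved case a
duality argument familiar from finite element exterior calculus, cf.\
\cite{AFW}.

\begin{proposition}\label{first}
i) For every $w\in\cV$ there is $\hat w\in H^{1}_{\nu}$ with
\[
\|\hat w\|_{1}+h^{-1}\|w-\hat w\|\leq C\|w\|_{1,K}.
\]

ii) Both $|\cA(w,v)|$ and $|\cB(w,v)|$ are at most $Ch\|w\|_{1,K}\|v\|_{1}$.

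iii) For every $u\in H^{1}_{\nu}$ there is $\check u\in\cV$ with
\[
\|\check u\|_{1,K}+h^{-1}\|u-\check u\|\leq C\|u\|_{1}.
\]
\end{proposition}

\begin{proof}
Define $\hat w\in H^{1}_{\nu}$ by requiring, for all $\phi\in H^{1}_{\nu}$,
\[
\ip{\hat w}{\phi}+\ip{\nabla\hat w}{\nabla\phi}+\ip{\nabla^{*}\hat w}{\nabla^{*}\phi}
=\ip{w}{\phi}+\ip{\nabla w}{\nabla\phi}+\ip{D^{*}w}{\nabla^{*}\phi}.
\]
With $e=w-\hat w$ we have $\|\hat w\|_{1}+\|e\|_{\nabla}\leq C\|w\|_{1,K}$.
For $v\in H^{1}$ take $v^{K}$ from Lemma \ref{approx} ii), and note that
$\|v^{K}\|_{\nabla}\leq C\|v\|_{1}$. In (\ref{Bsplit}) write
\[
\ip{w}{\nabla(v-v^{K})}=\ip{e}{\nabla(v-v^{K})}+\ip{\nabla^{*}\hat w}{v-v^{K}}
\]
and apply (\ref{strongc}) to $v^{K}$. The result is
\begin{equation}\label{Bfirst}
|\cB(w,v)|\leq Ch\|w\|_{1,K}\|v\|_{1}+C\|e\|\dist(\nabla v,\cV).
\end{equation}

Now choose $\phi=(1+\triangle)^{-1}e$ and $v=\nabla^{*}\phi$. Then
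$\|\phi\|_{2}+\|v\|_{1}\leq C\|e\|$, and the definition of $\hat w$ gives
\[
\|e\|^{2}=\ip{w-\hat w}{(1+\triangle)\phi}=-\cB(w,v).
\]
Consider $y=\nabla^{*}\nabla\phi=e-\phi-\nabla v$. The first expression
shows that $y\in\Dom\nabla^{*}$ with
$\|\nabla^{*}y\|\leq C\|\nabla\phi\|$. The second shows that
$y\in\Dom\nabla$ with $\nabla y=\nabla e-\nabla\phi-\nabla^{2}v$. By
(\ref{elliptic}), $\|y\|_{1}\leq C\|w\|_{1,K}$. Since
$\nabla v=w-(\hat w+\phi+y)$ and $w\in\cV$, Lemma \ref{approx} ii) yields
$\dist(\nabla v,\cV)\leq Ch\|w\|_{1,K}$. So (\ref{Bfirst}) gives
$\|e\|^{2}\leq Ch\|w\|_{1,K}\|e\|$, which proves i).

Inserting i) into (\ref{Bfirst}), now for arbitrary $v$, proves ii) for
$\cB$. For $\cA$ it follows from (\ref{strongc}).

For iii), define $\check u\in\cV$ by requiring, for all $\phi\in\cV$,
\[
\ip{(1+\triangle^{K})\phi}{\check u}=\ip{\phi}{u}+\ip{D\phi}{\nabla u}
+\ip{D^{*}\phi}{\nabla^{*}u}.
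\]
Then $\|\check u\|_{1,K}\leq C\|u\|_{1}$ and
\[
\ip{(1+\triangle^{K})\phi}{u-\check u}=\cB(D\phi,u)+\cA(D^{*}\phi,u).
\]
By ii) and (\ref{disc2}), $\|Qu-\check u\|\leq Ch\|u\|_{1}$. Finally,
$\|u-Qu\|\leq Ch\|u\|_{1}$ by Lemma \ref{approx} ii).
\end{proof}

Part iii) of Theorem \ref{main} follows at once. For $f,f'\in L^{2}$ let
$u=(1+\triangle)^{-1}f$ and $w=(1+\triangle^{K})^{-1}Qf'$. Then
\[
\ip{(1+\triangle)^{-1}f'-w}{f}
=\ip{\triangle^{K}w}{u}-\ip{w}{\triangle u}+\ip{f'}{u-Qu}.
\]
This is $O(h\|f\|\|f'\|)$ by (\ref{four}), Proposition \ref{first} ii),
(\ref{elliptic}), (\ref{disc2}) and Lemma \ref{approx} ii).

\subsection{The second order estimate}
On spectral subspaces the left side of (\ref{four}) is much smaller.

\begin{proposition}\label{second}
Let $1\leq\mu\leq1/h$. Let $u$ and $w$ be unit vectors in the spectral
subspaces of $1+\triangle$ and $1+\triangle^{K}$, respectively, for the
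interval $[1,\mu^{2}]$. Then
\[
|\ip{\triangle^{K}w}{u}-\ip{w}{\triangle u}|\leq C(h^{2}\mu^{4}+\rho\mu).
\]
\end{proposition}

\begin{proof}
Call a smooth form $v$ {\em tame} if $\|v\|_{k}\leq C\mu^{k}$ for
$0\leq k\leq N+2$. Call $y\in\cV$ {\em $K$-tame} if $\|y\|\leq C$ and
$\|y\|_{1,K}\leq C\mu$. By (\ref{elliptic}), the forms $u$,
$\mu^{-1}\nabla u$ and $\mu^{-1}\nabla^{*}u$ are tame. The forms $w$,
$\mu^{-1}Dw$, $\mu^{-1}D^{*}w$ and $\mu^{-2}D^{*}Dw$ are $K$-tame. For the
first three this follows from the spectral theorem and (\ref{disc2}).
For the last one we use in addition (\ref{curv}) and
$DD^{*}Dw=D\triangle^{K}w-D^{2}D^{*}w$.

In view of (\ref{four}), it is enough to show that
\begin{equation}\label{goal}
|\cA(y,v)|\leq C(h^{2}\mu^{3}+\rho),\qquad |\cB(y,v)|\leq C(h^{2}\mu^{3}+\rho)
\end{equation}
for tame $v$ and $K$-tame $y$. In the first inequality we may assume
that $v\in H^{1}_{\nu}$, and in the second that $\mu^{-1}D^{*}y$ is
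$K$-tame. The first inequality is immediate from (\ref{weakc}).

For the second we need an observation. Suppose that $f\in L^{2}$
satisfies $|\ip{f}{z}|\leq a\|z\|_{1}+b\|z\|$ for all
$z\in H^{1}_{\nu}$. If $y$ is $K$-tame, then the decomposition
$y=(y-\hat y)+\hat y$ of Proposition \ref{first} i) and $h\mu\leq1$ give
\begin{equation}\label{pair}
|\ip{f}{y}|\leq C(h\mu\|f\|+a\mu+b).
\end{equation}

Apply Lemma \ref{approx} i) with $\gamma=\Pi(\iota v)$. Then
$\epsilon=(1-\Pi)\iota v$ and $d\epsilon=(1-\Pi)d(\iota v)$. By
(\ref{sob}) we have $|\iota v|_{1}\leq C\mu$ and
$|d(\iota v)|_{1}\leq C\mu^{2}$. Up to constant factors we obtain the
following bounds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
f&\|f\|&a&b\\ \hline
\iota^{*}\epsilon,\ B\wedge\epsilon&h\mu&h^{2}\mu&h^{2}\mu^{2}\\
\iota^{*}d\epsilon&h\mu^{2}&h^{2}\mu^{2}&0\\
r&h^{2}\mu&0&h^{2}\mu\\
\nabla r&h\mu&h^{2}\mu&0\\
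(\nabla-D)v^{K}&h\mu&h^{2}\mu&\rho
\end{array}
\]
The first two rows come from Lemma \ref{interp}. The next two come from
Lemma \ref{approx} i) and $\ip{\nabla r}{z}=\ip{r}{\nabla^{*}z}$. These
four rows show that $\|v^{K}\|\leq C$ and $\|\nabla v^{K}\|\leq C\mu$, so
the last row follows from (\ref{strongc}) and (\ref{weakc}).

By (\ref{pair}), the pairings of $v-v^{K}$, $\nabla(v-v^{K})$ and
$(\nabla-D)v^{K}$ with any $K$-tame form are $O(h^{2}\mu^{2})$,
$O(h^{2}\mu^{3})$ and $O(h^{2}\mu^{2}+\rho)$, respectively. Inserting this
into (\ref{Bsplit}) proves (\ref{goal}).
\end{proof}

\subsection{Estimates from below and from above}
One argument gives both inequalities of Theorem \ref{main} ii). Let
$(L,L')$ be either $(1+\triangle,1+\triangle^{K})$ or
$(1+\triangle^{K},1+\triangle)$. Denote the spectral projections of $L$
and $L'$ by $\cE$ and $\cE'$. We regard them as orthogonal projections
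in $L^{2}$, those of $1+\triangle^{K}$ being zero on $\cV^{\perp}$.

Let $t=1+\lambda$ and $s=t/c_{0}$, where $c_{0}<1$ is to be chosen. By
hypothesis $h^{2}s\leq1$. Let $u$ be a unit vector in the range of
$\cE[1,t]$. Part i) or iii) of Proposition \ref{first} gives $u'$ in the
form domain of $L'$ with $\|u-u'\|\leq Ch\sqrt{t}$ and
$\|(L')^{1/2}u'\|\leq C\sqrt{t}$. Therefore
\begin{equation}\label{far}
\|u-\cE'[1,s]u\|\leq Ch\sqrt{t}+C\sqrt{t/s}\leq2C\sqrt{c_{0}}\leq\tfrac14,
\end{equation}
where the last inequality fixes $c_{0}$.

The part of the spectrum between $t$ and $s$ is handled as in the
$\sin\theta$ theorem of Davis and Kahan \cite{DK}. Let $\kappa$ be the
bound in Proposition \ref{second} for $\mu=\sqrt{s}$, so that
$\kappa\leq C\delta(\lambda)$. Let $Z$ be the map from the range of
$\cE[1,t]$ to the range of $\cE'(t+4\kappa,s]$ given by the latter
projection. It is zero if that interval is empty. Proposition
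\ref{second} gives $\|L'Z-ZL\|\leq\kappa$. Hence
\[
(t+4\kappa)\|Z\|\leq\|L'Z\|\leq\kappa+t\|Z\|,
\]
and $\|Z\|\leq\frac14$. Together with (\ref{far}) this gives
$\|u-\cE'[1,t+4\kappa]u\|\leq\frac12$.

Thus $\cE'[1,t+4\kappa]$ is injective on the range of $\cE[1,t]$. It
commutes with $\Gamma$, and a bounded equivariant injection cannot
decrease the $\Gamma$-dimension, by polar decomposition. This proves
the inequalities in ii). The convergence statement follows because
$\rho\leq h$.

Now let $X=M$ and $h^{2}(1+\lambda_{j})\leq c_{0}$. The first inequality
of ii) at $\lambda=\lambda_{j}$ shows that $\lambda_{j}^{K}$ exists and is
at most $\lambda_{j}+C\delta(\lambda_{j})$. If
$\lambda_{j}^{K}<\lambda_{j}$, the second one at $\lambda=\lambda_{j}^{K}$
gives $\lambda_{j}\leq\lambda_{j}^{K}+C\delta(\lambda_{j})$.

Finally, assume (\ref{full}) and $h^{2}(1+\lambda_{j})>c_{0}$. Then
$h_{T}\asymp h$ for all $T$, and $\|D\|\leq C/h$ by (\ref{scale}),
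(\ref{equiv}) and (\ref{strongc}). So $\lambda_{j}^{K}\leq Ch^{-2}$, and
both $\lambda_{j}^{K}$ and $\lambda_{j}$ lie between $0$ and
$Ch^{2}(1+\lambda_{j})^{2}$. This completes the proof of Theorem
\ref{main}. \qed

\begin{remark}
For $X=M$ and $q=0$ one side of the estimate is better. For all
$j\leq\dim C^{0}(K,E)$, with $\mu^{2}=1+\lambda_{j}^{K}$,
\[
\lambda_{j}\leq\lambda_{j}^{K}+C(h^{2}\mu^{3}+\rho\mu).
\]
Indeed, let $w$ be a unit vector in the span of the first $j$ discrete
eigenvectors, and let $e=(\nabla-D)w$. Then $w\in H^{1}$ and
$\|e\|\leq Ch\mu$. We have $|\ip{e}{Dw}|\leq C(h^{2}\mu^{3}+\rho\mu)$, by
(\ref{weakc}) and (\ref{pair}) if $h\mu\leq1$, and by the
Cauchy--Schwarz inequality otherwise. Now expand
$\|\nabla w\|^{2}=\|Dw+e\|^{2}$ and use the min-max principle. Under
(\ref{full}) we have $h\mu\leq C$, so this also sharpens the one-sided
bound of order $h(1+\lambda_{j}^{K})$ in \cite{Z}, which is uniform in
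$j$.
\end{remark}

\section{Sharpness of the estimate}\label{sharp}

Let $X=M=\R/2\pi\mathbb{Z}$, let $E$ be the trivial line bundle, and let
$\nabla=d$. In this section lengths are measured in the coordinate $x$,
and $K$ has equal edges of length $h$ unless stated otherwise. The
spectra in degrees $0$ and $1$ coincide, both for $\triangle$ and for
$\triangle^{K}$, and $\lambda_{2k+1}=k^{2}$.

\subsection{The mesh term}
Take $A=0$ in Section \ref{trivial}, or the single set $U_{1}=M$ with
$t_{1}=\iota_{1}=\psi_{1}=1$ in Section \ref{general}. The cochains
$Re^{ikx}$ are eigenvectors, and for $0<kh<\pi$ one finds the classical
formula
\[
\lambda_{2k+1}^{K}=\frac{6}{h^{2}}\,\frac{1-\cos kh}{2+\cos kh}
=k^{2}+\frac{h^{2}k^{4}}{12}+O(h^{4}k^{6}).
\]
So the term $h^{2}(1+\lambda)^{2}$ is optimal in both $h$ and $\lambda$.

Without (\ref{full}), a restriction on $j$ in Theorem \ref{main} i) is
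necessary. Bisect the two edges at one vertex repeatedly, about $1/h$
times. Condition (\ref{shape}) persists, and $\lambda_{j}\leq Ch^{-2}$
for all $j\leq\dim C^{0}(K,E)$. But the largest discrete eigenvalue is
exponentially large in $1/h$.

\subsection{The reference point term}
Take $U_{1}=U_{2}=M$ and $\iota_{1}=\iota_{2}=1$. Let $\psi_{1},\psi_{2}$
be positive and nonconstant with $\psi_{1}^{2}+\psi_{2}^{2}=1$, and take
the frames $t_{1}=1$ and $t_{2}=e^{i\psi_{2}}$. On every edge $\tau$ let
$p_{\tau}=b_{\tau}+\rho$, where $0\leq\rho<h/2$. The function
$f=\psi_{2}(\psi_{2}')^{2}$ has mean value $\alpha>0$.

\begin{proposition}
For these data, small $h$, and $3\leq2k+1\leq\dim C^{0}(K,E)$,
\[
\lambda_{2k+1}^{K}-\lambda_{2k+1}\geq2\alpha\rho k-Ch^{2}k^{2}.
\]
\end{proposition}

\begin{proof}
At a vertex $v$ we have $I_{v}=\iota(v)=(\psi_{1}(v),\psi_{2}(v))$. On an
edge $\tau=[v_{-},v_{+}]$ with midpoint $b$,
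\[
I_{\tau}=\left(\psi_{1}(b),\ \psi_{2}(b)(1-i\rho\psi_{2}'(b))\right)+O(h^{2}).
\]
Let $S(x)=I_{\tau}^{*}\iota(x)$. Its derivatives are uniformly bounded.
Since $\psi_{1}\psi_{1}'+\psi_{2}\psi_{2}'=0$,
\[
S(b)=1+O(h),\qquad |S(b)|^{2}=1+O(h^{2}),\qquad S'(b)=i\rho f(b)+O(h^{2}).
\]
In particular $S=S(b)+O(h^{2})$ on $\tau$. For a $0$-cochain $c$ and
$u=Wc$ we get
\begin{align*}
\nabla^{K}c(\tau)&=S(v_{+})c(v_{+})-S(v_{-})c(v_{-})\\
&=h\left(S(b)+O(h^{2})\right)u'+h\left(i\rho f(b)+O(h^{2})\right)u(b).
\end{align*}
On $\tau$ we have
$\widetilde{W}\nabla^{K}c=h^{-1}\overline{S}\,\nabla^{K}c(\tau)\,dx$, and hence
\[
\|\widetilde{W}\nabla^{K}c-(u'+i\rho fu)\,dx\|\leq Ch^{2}(\|u\|+\|u'\|).
\]
Moreover $\iota(x)^{*}\iota(v)=1+O(|x-v|^{2})$, so that
$\|\widetilde{W}c-u\|\leq Ch^{2}\|u\|$.

By a gauge transformation, the form $\|u'+i\rho fu\|^{2}$ on $H^{1}$ has
the eigenvalues $(l+\alpha\rho)^{2}$, $l\in\mathbb{Z}$. For
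$\alpha\rho<\frac12$ the $(2k+1)$-st of them is $(k+\alpha\rho)^{2}$. The
min-max principle now gives
$(\lambda_{2k+1}^{K})^{1/2}\geq k+\alpha\rho-Ch^{2}k$. The claim follows
from the inequality $y^{2}-k^{2}\geq2k(y-k)$.
\end{proof}

Thus the term $\rho(1+\lambda)^{1/2}$ is optimal as well. Taking
$\rho=h/4$ shows that the rate $O(h)$ of \cite{Z} cannot be improved for
arbitrary reference points, whereas Theorem \ref{main} gives the rate
$O(h^{2})$ in every degree as soon as $\rho=O(h^{2})$.

\end{document}
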